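# A direct proof that recognizing a Kemeny consensus is coNP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fitzsimmons and Hemaspaandra proved that it is coNP-complete to decide whether a given ranking is a Kemeny consensus. We give a half-page proof by a single reduction from Independent Set. The same election proves their $\Sigma_2^p$-completeness theorem for control by deleting candidates. A separate short reduction, whose vertex gadget is one Condorcet cycle, proves coNP-completeness for tournaments and for three voters, for both the Kemeny and the Slater rule.

## 1. Introduction

An *election* is a list of rankings (total orders), called votes, of a finite set of candidates. We write rankings as strings, best candidate first. The *distance* between two rankings is the number of pairs that they order differently. A *Kemeny consensus* is a ranking whose total distance to the votes is minimum. All reductions below are polynomial-time many-one reductions.

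**Theorem 1** (Fitzsimmons and Hemaspaandra [3, Theorem 5]). *Given an election and a ranking $X$, it is coNP-complete to decide whether $X$ is a Kemeny consensus.*

### Previous proofs

Theorem 1 was conjectured by Hudry [4]. The proof in [3] has three stages:

1. It imports the theorem of Armstrong and Jacobson [1] that recognizing a minimum vertex cover is coNP-complete.
2. It reduces that problem to recognizing a minimum feedback arc set, using properties of Karp's reduction [5].
3. It tests the arc set for inclusion-minimality, sorts the remaining digraph topologically, and applies a lemma relating minimal feedback arc sets to consensuses.

For tournaments, [3] gives a separate argument that modifies Conitzer's reduction [2].

In 2026, Peters [8] and Madarasi [6] independently showed that Kemeny aggregation is NP-hard for three voters. Madarasi also proved Theorem 1 for three voters, even when every pair of candidates is split 2–1. His proof again starts from vertex cover recognition. It adapts his Max-Cut construction, which has six vertex blocks and six padding blocks per vertex. Peters also uses a six-block vertex gadget.

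### What is new

The theorems in this paper are known. The contribution is their proofs.

- **Section 2 is the entire proof of Theorem 1.** Its only outside input is the NP-completeness of Independent Set. It needs no intermediate recognition problem, feedback arc sets, minimality test or topological sort. The ranking $X$ depends only on the vertex set of the input graph.
- **Section 3** uses the same election to prove the control theorem of [3], whose original proof is a further chain of three reductions.
- **Section 4** gives a self-contained proof for three voters and for tournaments. Its vertex gadget is a directed triangle with one corner expanded into a chain. This section is not needed for Theorem 1. It does not recover Madarasi's additional 2–1 restriction.

Several ingredients are borrowed. The cancelling pairs of votes in Section 2 are McGarvey's [7], and the four-cycle that enforces independence is Karp's [5]. Planting a solution by a graph join is a standard trick, which the candidates $s,t$ below imitate. Heavy gadgets probed by light candidates, as in Section 4, are used in [2, 6, 8]. The averaging argument at the end of that section appears in [8].

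## 2. Proof of Theorem 1

The problem is in coNP, since a better ranking certifies that $X$ is not a consensus.

For hardness, let $G=(V,E)$ be a graph with $n$ vertices, and let $1\le k\le n$. It is NP-complete to decide whether $G$ has an independent set of more than $k$ vertices [5].

The candidates are $s$, $t$, and two candidates $a_v,b_v$ for each $v\in V$. We impose the following *demands*. The *cost* of a ranking is the total penalty of the demands that it violates.

| Demand | Penalty |
|---|---|
| $b_v$ before $a_v$, for each $v$ | $1$ |
| $s$ before $t$ | $k$ |
| $a_v$ before $s$, for each $v$ | $n$ |
| $t$ before $b_v$, for each $v$ | $n$ |
| $a_u$ before $b_v$, for each ordered pair $(u,v)$ of adjacent vertices | $n$ |

For a demand "$x$ before $y$" with penalty $p$, cast $p$ copies of each of the two votes
$$x\,y\,Z\qquad\text{and}\qquad Z^{\mathrm{rev}}\,x\,y,$$
where $Z$ lists the other candidates and $Z^{\mathrm{rev}}$ is its reverse. These two votes disagree on every pair except $\{x,y\}$. So the total distance of any ranking to the $O(n^3)$ votes is a constant plus twice its cost.

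For $U\subseteq V$, let $A_U$ list the $a_v$ with $v\in U$, and let $B_U$ list the $b_v$ with $v\in U$. The ranking
$$X=A_V\;s\;t\;B_V$$
violates exactly the demands in the first row, so it costs $n$.

**Claim.** *Some ranking costs less than $n$ if and only if $G$ has an independent set $I$ with $|I|>k$.*

Given such an $I$, consider the ranking
$$Y_I=A_{V\setminus I}\;\,t\;\,B_I\;A_I\;\,s\;\,B_{V\setminus I}.$$
It violates only "$s$ before $t$" and the demands "$b_v$ before $a_v$" with $v\notin I$. So it costs $k+n-|I|<n$.

Conversely, suppose that a ranking costs less than $n$, and write $x\prec y$ if it puts $x$ before $y$. It meets every demand in the last three rows, and the set $I=\{v: b_v\prec a_v\}$ is nonempty. This set is independent, because adjacent $u,v\in I$ would give
$$b_u\prec a_u\prec b_v\prec a_v\prec b_u.$$
Any $v\in I$ gives $t\prec b_v\prec a_v\prec s$, so "$s$ before $t$" is violated. The cost is therefore $k+n-|I|$, and hence $|I|>k$.

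Thus $X$ is a Kemeny consensus exactly when $G$ has no independent set of more than $k$ vertices. ∎

## 3. Control by deleting candidates

**Theorem 2** ([3, Theorem 8]). *Given an election, a ranking $X$ and an integer $d$, it is $\Sigma_2^p$-complete to decide whether one can delete at most $d$ candidates so that the restriction of $X$ is a Kemeny consensus of the remaining election.*

*Proof.* For membership, guess the deleted set and make one coNP test.

For hardness we start, as [3] does, from the following theorem of Rutenburg [9], stated here for the complement graph. Given $G$, $k$ and $d$, it is $\Sigma_2^p$-complete to decide whether one can delete at most $d$ vertices of $G$ so that no independent set of more than $k$ vertices remains. We may assume $k\le n$. Use the election and ranking of Section 2, with the same $d$.

Delete a set $D$ of candidates. If a demand loses a candidate, its two votes become reverses of each other and cancel. So only the demands between surviving candidates count. Let $U$ be the set of vertices $v$ for which both $a_v$ and $b_v$ survive. Then $|V\setminus U|\le |D|$, and the restriction of $X$ costs $|U|$.

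If $U$ contains an independent set $I$ with $|I|>k$, then the restriction of $Y_I$ costs at most $k+|U|-|I|<|U|$. So whenever deleting the candidates $D$ succeeds, deleting the vertices $V\setminus U$ succeeds.

Conversely, suppose that deleting a vertex set $W$ succeeds. Take $D=\{a_v:v\in W\}$, so that $U=V\setminus W$. By the converse part of the Claim's proof, a ranking of cost less than $|U|\le n$ would yield an independent set $I\subseteq U$ with $|I|>k$. There is no such set, so the restriction of $X$ is a consensus. ∎

## 4. Three voters and tournaments

Write $x\to y$, and say that $x$ *beats* $y$, if a majority ranks $x$ before $y$. A ranking *violates* this arc if it puts $y$ before $x$. A *Slater consensus* is a ranking that violates the fewest arcs.

With three voters the arcs form a tournament. The total distance of a ranking to the votes is then a constant plus the number of violated arcs, where unanimous arcs count three times.

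**Theorem 3** ([3, Theorem 15] for tournaments; [6] for three voters). *Recognizing a Kemeny consensus and recognizing a Slater consensus are both coNP-complete, even for elections with exactly three voters.*

Membership in coNP holds as before. We prove hardness, reusing some letters from Section 2 with new meanings.

### The graph

Given $G$ and $k$ as in Section 2, form $H$ by adding $k$ pairwise nonadjacent vertices, each adjacent to all of $S_0=V(G)$. Let $\tau$ be the minimum size of a vertex cover of $H$.

An independent set of $H$ lies either inside $S_0$ or inside the set of new vertices. Hence $|S_0|=\tau$ if and only if $G$ has no independent set of more than $k$ vertices.

Number the vertices of $H$ as $1,\dots,n$, with $S_0$ first. Then $n\ge2$. We write every edge as $ij$ with $i<j$, so that always $i\in S_0$.

### The votes

We first use weighted candidates, and remove the weights at the end. Violating an arc *costs* the product of the weights of its two ends. Put $w=n^5$.

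Each vertex $v$ has a *gadget* consisting of

- a candidate $a_v$ of weight $nw+1$;
- a string $B_v=b_{v,1}\cdots b_{v,n}$ of candidates of weight $w$ each;
- a candidate $c_v$ of weight $w+1$.

Each edge of $H$ is a candidate of weight $2$.

Let $L_v$ list the edges with smaller endpoint $v$, in any order. Let $R_v$ list the edges $iv$ with larger endpoint $v$, by increasing $i$. Let $B_v^+$ be $B_v$ with each such edge $iv$ inserted directly after $b_{v,v-i}$. The three votes are
$$
\begin{aligned}
\pi_1&=(L_1\,B_1\,c_1\,a_1)\cdots(L_n\,B_n\,c_n\,a_n),\\
\pi_2&=(c_1\,a_1\,B_1\,R_1)\cdots(c_n\,a_n\,B_n\,R_n),\\
\pi_3&=a_1\cdots a_n\;(B_n^+\,c_n)\cdots(B_1^+\,c_1).
\end{aligned}
$$

Their majority tournament is as follows.

**(T1)** If $u<v$, then all of gadget $u$ beats all of gadget $v$, by $\pi_1$ and $\pi_2$.

**(T2)** Inside a gadget we have $a_v\to B_v\to c_v\to a_v$, and these pairs are split 2–1. The arcs within $B_v$ follow the order of $B_v$.

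**(T3)** An edge $e=ij$ loses to the gadgets before $i$ and beats the gadgets after $j$. When $e$ is compared with a member of gadgets $i,\dots,j$, the votes $\pi_1$ and $\pi_2$ disagree, so $\pi_3$ decides. The members that beat $e$ are exactly
$$a_i,\dots,a_j\qquad\text{and}\qquad b_{j,1},\dots,b_{j,j-i}.$$

**(T4)** The votes $\pi_2$ and $\pi_3$ disagree on every pair of edges, so the arcs between edges follow $\pi_1$.

### The cost of the gadgets

For $S\subseteq\{1,\dots,n\}$, the *standard order* $\sigma_S$ lists the gadgets from $1$ to $n$. It orders gadget $v$ as $a_vB_vc_v$ if $v\in S$, and as $c_va_vB_v$ otherwise. Put $g=nw(w+1)$.

**Lemma 4.** *The order $\sigma_S$ costs $ng+(w+1)|S|$. Every nonstandard order of the gadget candidates costs at least $ng+w^2$.*

*Proof.* Every arc between gadget candidates costs at least $w^2$ to violate. Consider one gadget, and drop the index $v$.

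Suppose that $a$ precedes $c$. Then $c\to a$ is violated, at cost $(nw+1)(w+1)=g+(w+1)$. The order $aBc$ violates nothing else, and every other such order violates a further arc.

Suppose that $c$ precedes $a$. Then each $b$ in $B$ follows $c$, at cost $w(w+1)$, or precedes $a$, at cost $w(nw+1)\ge w(w+1)+w^2$. The order $caB$ costs exactly $g$. Every other such order puts some $b$ before $a$ or violates an arc within $B$, and so costs at least $g+w^2$.

Finally, an order that does not list the gadgets one after another, from $1$ to $n$, violates an arc of (T1). ∎

### The cost of an edge

Insert an edge $e=ij$ somewhere in $\sigma_S$. Let $f$ be the total weight of the gadget candidates that form a violated arc with $e$. Put $p_e=(j-i)(nw+w+1)$.

**Lemma 5.** *Always $f\ge p_e$, and $f\ge p_e+w$ if $i,j\notin S$. The value $f=p_e$ is attained directly after $a_i$ if $i\in S$, and directly after $b_{j,j-i}$ if $j\in S$.*

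*Proof.* By (T3), the position directly after $a_v$, for $i\le v<j$, has
$$
\begin{aligned}
f&=(v-i)(nw+w+1)+(j-v)(nw+1)+(j-i)w+(w+1)[v\notin S]\\
 &=p_e+(v-i)w+(w+1)[v\notin S].
\end{aligned}
$$
Here $[\cdot]$ is the indicator. The four terms in the first line count the strings $B_uc_u$ with $i\le u<v$, the $a_u$ with $v<u\le j$, the first $j-i$ members of $B_j$, and $c_v$.

Directly after $b_{j,j-i}$, only the strings $B_uc_u$ with $i\le u<j$ and possibly $c_j$ count. There,
$$f=p_e+(w+1)[j\notin S].$$

It remains to show that one of these positions minimizes $f$. In a minimizing position, $e$ is first or is beaten by its predecessor, since otherwise it could move left. By (T3), this leaves two other possibilities.

- The edge lies between $a_j$ and $b_{j,j-i}$. Then moving it one step right lowers $f$.
- The edge lies before gadget $i$. Then moving it directly after $a_i$ lowers $f$. Indeed, every candidate that it passes beats it, except possibly $c_i$, which is lighter than $a_i$. ∎

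### The two bounds

Put $K=ng+2\sum_e p_e$. We first show that
$$\text{every ranking costs at least } K+(w+1)\tau. \tag{1}$$

Suppose that the ranking orders the gadget candidates as $\sigma_S$, and that $S$ leaves $r$ edges uncovered. Adding one endpoint of each gives a cover, so $|S|+r\ge\tau$. Edges have weight 2, so by Lemmas 4 and 5 the cost is at least
$$K+(w+1)|S|+2wr\ \ge\ K+(w+1)\tau.$$

If the gadget order is nonstandard, the cost is at least $ng+w^2$. This also suffices. There are at most $n^2/2$ edges, and $p_e\le (n^2-1)w+n-1\le n^2w$, so
$$2\sum_ep_e+(w+1)\tau\ \le\ n^4w+2nw\ \le\ w^2.$$
This proves (1).

Now let $S$ be a vertex cover. Build a ranking $Y_S$ from $\sigma_S$ by inserting each edge $ij$ directly after $a_i$ if $i\in S$, and directly after $b_{j,j-i}$ otherwise. Edges in the same gap are ordered as in $\pi_1$. By Lemmas 4 and 5,
$$\operatorname{cost}(Y_S)=K+(w+1)|S|+\varepsilon_S, \tag{2}$$
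where $\varepsilon_S$ is the cost of the violated arcs between edges. We have
$$0\le\varepsilon_S\le 4\binom{|E(H)|}{2}\le n^4/2<w.$$

Put $X=Y_{S_0}$. In $X$ every edge sits at its smaller endpoint, so the edges appear in the order of $\pi_1$. By (T4), $\varepsilon_{S_0}=0$.

If $|S_0|=\tau$, then $X$ attains the bound (1) and is optimal. If $|S_0|>\tau$, then (2) shows that $Y_S$ is strictly cheaper than $X$ for a minimum cover $S$.

### Removing the weights

Replace each candidate of weight $q$ by a fixed string of $q$ copies, in all three votes and in every $Y_S$. This gives an ordinary three-voter election with $O(n^7)$ candidates. We check that (1) and (2) remain true with cost replaced by the number of violated arcs.

For (2) this is immediate. For (1), take any ranking of the copies. Choose one copy of each weighted candidate, uniformly and independently, and consider the induced ranking of the weighted candidates. A violated arc between copies of distinct candidates of weights $q$ and $q'$ is chosen with probability $1/(qq')$, and it then costs $qq'$. So the number of violated arcs is at least the expected cost of the induced ranking. By (1), this is at least $K+(w+1)\tau$.

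Both statements also remain true when unanimous arcs count three times. A lower bound is unaffected by this, and by (T2)–(T4) no $Y_S$ violates a unanimous arc.

So under either rule, $X$ is a consensus if and only if $|S_0|=\tau$. This holds if and only if $G$ has no independent set of more than $k$ vertices, which proves Theorem 3. ∎

**Remarks.**

1. By (1) and (2), the optimal score determines $\tau$. So the construction also reproves that Kemeny aggregation is NP-hard for three voters [6, 8].
2. One may take "Kemeny for tournaments" to require that every majority margin is exactly 1, with any number of voters. Theorem 3 gives this version too. Cast one arbitrary vote, and add one pair of votes as in Section 2 for each arc of our tournament that it violates. Every arc then has margin 1, so the Kemeny and Slater consensuses coincide.
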